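\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Syn}{\mathbf{S}_\Sigma}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\peel}{\backslash}

\title{Rewriting with Symmetric Monoidal Structure:\\
A Short Proof of Soundness and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String diagrams can be stored as hypergraphs and transformed by double pushout
(DPO) rewriting. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi proved
that a restricted form of DPO rewriting, called convex, agrees exactly with
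rewriting modulo the laws of symmetric monoidal categories. Their argument
passes through Frobenius algebras. We give a short direct proof, for arbitrary
rules and any set of colours. It includes the fact, usually imported from
elsewhere, that a hypergraph determines its term. For this we compare the first
operation of one term with the last operation of another, so that the inductive
step is one use of associativity or of interchange. We then show that the side
conditions of convex rewriting say that the pushout complement, with its hole
drawn as a hyperedge, is itself a string diagram.
\end{abstract}

\section{Introduction}

Equational reasoning in a symmetric monoidal category takes place modulo
structural laws, and a redex may become visible only after these laws have been
applied many times. Hypergraphs remove the problem, since terms that differ by
structural laws have the same hypergraph. The main theorem of Bonchi, Gadducci,
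Kissinger, Soboci\'nski and Zanasi~\cite{II}, which first appeared
in~\cite{LICS}, says that nothing is gained or lost in the translation: one
term rewrites to another exactly when their hypergraphs are related by a
\emph{convex} DPO step. This theory underlies recent work on proof
assistants~\cite{TensorRocq} and on critical pairs~\cite{Matsui}.

The proof in~\cite{II} has five ingredients. Three are imported from~\cite{I}:
a presentation of all cospans of hypergraphs by Frobenius algebras, a
correspondence theorem for rewriting modulo Frobenius structure, and the
faithfulness of the hypergraph interpretation. The other two are a
decomposition lemma for convex sub-hypergraphs and the uniqueness of boundary
complements. We ask how much of this the theorem needs.

\medskip

The answer is that only faithfulness is needed, and that it has a short proof.
Suppose that two terms have the same hypergraph. Take the \emph{first}
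operation of one term and the \emph{last} operation of the other. If these are
different hyperedges, then by induction the terms are two bracketings of one
threefold composite. If they are the same hyperedge, it is connected to nothing
else, and the terms are the two sides of an interchange law. The same induction
shows which hypergraphs come from terms (Theorem~\ref{thm:char}).

For rewriting, we add one hyperedge to the pushout complement, in the place of
the deleted redex. The step is convex precisely when the result is the
hypergraph of a term. That term is the syntactic context, and it serves for
both sides of the rule. Soundness and completeness then form a single chain of
equivalences (Theorem~\ref{thm:main}).

Apart from the constructions needed to state the theorem, the only result we
quote is Mac Lane's coherence theorem for symmetries.

\paragraph{Structure of the paper.}
Definitions are collected in \S\ref{sec:background}. In \S\ref{sec:char} we
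prove that terms correspond bijectively to monogamous acyclic cospans, and in
\S\ref{sec:rewriting} we deduce the rewriting theorem. Earlier proofs and the
sources of our ideas are discussed in \S\ref{sec:conclusions}.

\section{Background}\label{sec:background}

The notions in this section are those of~\cite{II}. We allow colours from the
start, since they require no change to any argument.

\subsection{PROPs and Syntactic Rewriting}

Fix a set of colours. \emph{Objects} $i,j,k,m,n$ are words of colours, with
concatenation $+$ and empty word $0$. With a single colour they are natural
numbers. A \emph{signature} $\Sigma$ is a set of operations $o\colon i\to j$.
The arrows of the free PROP $\Syn$ are the terms built from operations,
identities $\id_n$ and symmetries $\sigma_{m,n}$ by sequential composition
$\poi$ and parallel composition $\oplus$, modulo the laws of symmetric strict
monoidal categories. We omit subscripts that are determined by the types.

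A \emph{permutation} is an arrow built from identities and symmetries alone.
It is invertible, and it induces a bijection from the positions of its domain
to those of its codomain. We use the \emph{coherence theorem}
\cite[\S XI.1]{MacLane} in the following form: every colour-preserving
bijection from the positions of $n$ to those of $m$ is induced by exactly one
permutation $n\to m$.

\begin{definition}[Syntactic rewriting]\label{def:syn}
A \emph{rewriting system} $\RS$ is a set of \emph{rules} $\langle l,r\rangle$,
each a pair of parallel arrows $l,r\colon i\to j$ of $\Syn$. For
$d,e\colon n\to m$ we write $d\Rightarrow_\RS e$ if
\[
d=c_1\poi(\id_k\oplus l)\poi c_2
\qquad\text{and}\qquad
e=c_1\poi(\id_k\oplus r)\poi c_2
\]
for some rule $\langle l,r\rangle\in\RS$, object $k$ and arrows $c_1,c_2$.
\end{definition}

\subsection{Hypergraphs and Cospans}

A \emph{hypergraph} over $\Sigma$ has finitely many coloured \emph{nodes} and
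finitely many hyperedges, which we call \emph{edges}. An edge $h$ has a label
$o_h\colon i\to j$ in $\Sigma$, a word $s(h)$ of \emph{source} nodes with
colours $i$, and a word $t(h)$ of \emph{target} nodes with colours $j$.
Morphisms preserve this data. Pushouts are computed as in sets, separately on
nodes and on edges.

We regard an object $n$ as a hypergraph with one node for each position and no
edges, so that a morphism $n\to G$ is a word of nodes of $G$. A \emph{cospan}
$n\to G\leftarrow m$ is thus a triple $(x,G,y)$, with a word $x$ of
\emph{inputs} and a word $y$ of \emph{outputs}. Cospans up to isomorphism form
a PROP. Here $\oplus$ is disjoint union, and $A\poi B$ glues the outputs of $A$
to the inputs of $B$, letter by letter. Equations between cospans always mean
isomorphism.

The \emph{interpretation} $\sem{\cdot}$ is the PROP morphism from $\Syn$ to
cospans that sends an operation $o$ to a single edge labelled $o$, on pairwise
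distinct nodes, with its sources as inputs and its targets as outputs. We say
that $c$ \emph{denotes} $\sem c$. The cospan $\sem c$ has one edge for each
occurrence of an operation in $c$. Composing a cospan with $\sem\pi$, for a
permutation $\pi$, rearranges its input or output word accordingly.

A \emph{path} is a nonempty sequence of edges in which each edge but the last
has a target that is a source of the next. It runs from any source of its first
edge to any target of its last. A \emph{cycle} is a path from a node to itself.
A sub-hypergraph is \emph{convex} if it contains all edges of every path
between two of its nodes.

\begin{definition}[Ma-cospan]
In a cospan $(x,G,y)$, a node is \emph{produced} by each of its occurrences in
$x$ or in a word $t(h)$. It is \emph{consumed} by each of its occurrences in
$y$ or in a word $s(h)$. The cospan is \emph{monogamous} if every node is
produced exactly once and consumed exactly once. It is an \emph{ma-cospan} if
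it is also \emph{acyclic}, that is, if $G$ has no cycle.
\end{definition}

This restates the condition of~\cite{II} that both legs be injective and that
in-degrees and out-degrees be $1$, except for in-degree $0$ at inputs and
out-degree $0$ at outputs.

\subsection{Convex Double-Pushout Rewriting}

Copairing the legs of a cospan $n\to G\leftarrow m$ gives a hypergraph with one
interface, $G\leftarrow n+m$. For the cospan $\sem d$, the result is written
$\langle\!\langle\ulcorner d\urcorner\rangle\!\rangle$ in~\cite{II}. We
identify the two. A rule $\langle l,r\rangle$ then gives a span
$L\leftarrow i+j\to R$, where $L$ and $R$ are the hypergraphs of $\sem l$ and
$\sem r$.

\begin{definition}[Convex rewriting]\label{def:dpo}
For cospans $D,E\colon n\to m$ we write $D\Rrightarrow_\RS E$ if, for some rule
of $\RS$, there is a commutative diagram
\begin{equation}\label{eq:dpo}
\begin{tikzcd}[column sep=large]
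L \arrow[d,"f"'] & i+j \arrow[l] \arrow[r] \arrow[d,"{[p,q]}"] & R \arrow[d]\\
D & C \arrow[l] \arrow[r] & E\\
& n+m \arrow[ul] \arrow[u,"{[x,y]}"'] \arrow[ur] &
\end{tikzcd}
\end{equation}
in which both squares are pushouts and the following conditions hold.
\begin{itemize}
\item[(M)] \emph{Convex match}: $f$ is injective and $f(L)$ is convex in $D$.
\item[(B)] \emph{Boundary complement}: the word $pq$ has no repeated node, and
the cospan $(xq,C,yp)$ is monogamous.
\end{itemize}
\end{definition}

The words $x,y$ in (B) are those of diagram~\eqref{eq:dpo}.
Remark~\ref{rem:interface} explains why the definition must be read in this
way.

\section{Characterisation of String Diagrams by Peeling}\label{sec:char}

We start with one observation on terms and one on cospans. A \emph{layer} is an
arrow $\id_k\oplus o$ with $o\in\Sigma$.

\begin{lemma}\label{lem:layers}
Every arrow of $\Syn$ is a sequential composite of permutations and layers.
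\end{lemma}

\begin{proof}
Such composites include the operations, identities and symmetries. They are
closed under $\poi$ and under $\id_k\oplus-$. Hence they are closed under
$\oplus$, because
$c\oplus d=\sigma\poi(\id\oplus c)\poi\sigma\poi(\id\oplus d)$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $A$ and $B$ be composable ma-cospans. Then $A\poi B$ is an ma-cospan into
which $A$ and $B$ embed. A path starting at a node of $B$ lies in $B$, and a
path ending at a node of $A$ lies in $A$. Consequently, $\sem c$ is an
ma-cospan for every arrow $c$.
\end{lemma}

\begin{proof}
The outputs of $A$ are distinct, and so are the inputs of $B$. Thus $A\poi B$
is the union of $A$ and $B$, overlapping in just these nodes. A shared node
keeps its production in $A$ and its consumption in $B$, and loses the other
two, so $A\poi B$ is monogamous. No edge of $A$ has a source in $B$, and no
edge of $B$ has a target in $A$. This gives the claims about paths. In
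particular a cycle would lie in $A$ or in $B$, so there is none.

The last assertion follows by induction on terms. Operations, identities and
symmetries denote ma-cospans, and disjoint union preserves ma-cospans.
\end{proof}

Next we describe how to remove a layer from either end of a cospan.

\begin{definition}[First and last edges]
Let $N=(x,G,y)$ be an ma-cospan. An edge $h$ is \emph{first} if $x=z\,s(h)$ for
some word $z$. In that case $h\peel N$ is obtained by deleting $h$ and the
nodes of $s(h)$, and taking $z\,t(h)$ as input word. Dually, $h$ is
\emph{last} if $y=z'\,t(h)$. In that case $N/h$ is obtained by deleting $h$ and
the nodes of $t(h)$, and taking $z'\,s(h)$ as output word.
\end{definition}

An ma-cospan may have several first or last edges. For instance, every edge
without sources is first.

\begin{lemma}[Peeling]\label{lem:peel}
Let $N$ be an ma-cospan.
\begin{enumerate}
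\item If $h$ is first, then $h\peel N$ is an ma-cospan and
$N=\sem{\id\oplus o_h}\poi(h\peel N)$.
\item If $N=\sem{(\id\oplus o)\poi c}$, then $N$ has a first edge $h$ with
$o_h=o$ and $h\peel N=\sem c$.
\end{enumerate}
The mirror statements hold for last edges and $N/h$.
\end{lemma}

\begin{proof}
(1) The nodes of $s(h)$ are produced as inputs and consumed by $h$. They occur
nowhere else, so they can be deleted together with $h$. The nodes of $t(h)$,
formerly produced by $h$, are now produced as inputs. Hence $h\peel N$ is
monogamous, and it inherits acyclicity. Composing with the layer puts back $h$
and its sources.

(2) The composite is $\sem c$ with one new edge attached, whose sources are new
nodes at the end of the input word. Choose an isomorphism of this composite
with $N$, and let $h$ be the image of the new edge.

Exchanging sources with targets and inputs with outputs gives the mirror
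statements.
\end{proof}

\begin{theorem}\label{thm:char}
Every ma-cospan is denoted by exactly one arrow of $\Syn$. Thus $\sem{\cdot}$
is faithful, and its image consists of the ma-cospans.
\end{theorem}

\begin{proof}
The second sentence follows from the first and Lemma~\ref{lem:comp}. We prove
the first by induction on the number of edges of $N=(x,G,y)$.

If there are no edges, then $x$ and $y$ each list all nodes once, so $N$
amounts to a colour-preserving bijection between their positions. Only a
permutation can denote $N$, and by coherence exactly one does.

Now suppose that $N$ has an edge. Since permutations are invertible, the claim
for $N$ is unaffected by rearranging $x$ or $y$.

\smallskip\noindent\emph{Existence.}
As $G$ is finite and acyclic, some edge $h$ has no source that is the target of
an edge. Its sources are then distinct inputs, so we may assume that $h$ is
first. By induction $h\peel N=\sem u$ for some $u$, and
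$N=\sem{(\id\oplus o_h)\poi u}$ by Lemma~\ref{lem:peel}(1).

\smallskip\noindent\emph{Uniqueness.}
Let $\sem c=N=\sem d$. By Lemma~\ref{lem:layers}, $c$ begins with a permutation
$\pi$ followed by a layer $\lambda=\id\oplus o$, and $d$ ends with a layer
$\lambda'=\id\oplus o'$ followed by a permutation $\rho$. Precomposing both
arrows with $\pi^{-1}$ and postcomposing both with $\rho^{-1}$, we may assume
that
\[
c=\lambda\poi c'
\qquad\text{and}\qquad
d=d'\poi\lambda'.
\]
By Lemma~\ref{lem:peel}(2) and its mirror, $N$ has a first edge $h$ labelled
$o$ and a last edge $h'$ labelled $o'$ such that
\[
\sem{c'}=h\peel N
\qquad\text{and}\qquad
\sem{d'}=N/h'.
\]
By induction, $c'$ and $d'$ are the only arrows denoting these two cospans.

\emph{Case $h\neq h'$.} Then $h'$ is last in $h\peel N$, and $h$ is first in
$N/h'$. Peeling both edges in either order deletes the same items and leaves
the same ma-cospan, which by induction is $\sem u$ for some $u$.
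Lemma~\ref{lem:peel}(1) and its mirror give $N/h'=\sem{\lambda\poi u}$ and
$h\peel N=\sem{u\poi\lambda'}$. Therefore
\[
c=\lambda\poi(u\poi\lambda')=(\lambda\poi u)\poi\lambda'=d.
\]

\emph{Case $h=h'$.} Then $o=o'$, $x=z\,s(h)$ and $y=z'\,t(h)$. By monogamy the
nodes of $s(h)$ and $t(h)$ are distinct and occur nowhere else. So $N$ is the
disjoint union of a smaller ma-cospan and $\sem o$, and by induction
$N=\sem u\oplus\sem o$ for some $u$. If $o\colon i\to j$, then
$h\peel N=\sem{u\oplus\id_j}$ and $N/h=\sem{u\oplus\id_i}$. Therefore
\[
c=(\id\oplus o)\poi(u\oplus\id_j)=u\oplus o
 =(u\oplus\id_i)\poi(\id\oplus o)=d. \qedhere
\]
\end{proof}

\section{Soundness and Completeness of Convex Rewriting}\label{sec:rewriting}

Fix a rule $\langle l,r\rangle$ of type $i\to j$, and let $\Box\colon i\to j$
be an operation not in $\Sigma$. The results of \S\ref{sec:char} hold for every
signature, so they apply to $\Sigma\cup\{\Box\}$.

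\begin{definition}[Context]
A \emph{context} is a cospan $K$ over $\Sigma\cup\{\Box\}$ with exactly one
edge labelled $\Box$, called the \emph{hole}. We write $x,y$ for its inputs and
outputs, $p,q$ for the sources and targets of the hole, and $C$ for the
hypergraph left when the hole is deleted and all nodes are kept.

For a cospan $N=(a,G,b)\colon i\to j$ over $\Sigma$, the cospan $K[N]$ is the
disjoint union of $C$ and $G$ with $p$ glued to $a$ and $q$ glued to $b$. Its
inputs and outputs are the images of $x$ and $y$.
\end{definition}

A context is the same thing as the middle column $i+j\to C\leftarrow n+m$
of~\eqref{eq:dpo}, and the gluing that defines $K[N]$ is a pushout. Hence a
commutative diagram~\eqref{eq:dpo} with two pushouts is just a context $K$ with
\begin{equation}\label{eq:fill}
D=K[\sem l]\qquad\text{and}\qquad E=K[\sem r].
\end{equation}

\begin{lemma}\label{lem:ctx}
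A context is an ma-cospan if and only if it has the form
$K=\sem{c_1\poi(\id_k\oplus\Box)\poi c_2}$ with $c_1,c_2$ in $\Syn$. For such a
context and any $g\colon i\to j$ in $\Syn$,
\[
K[\sem g]=\sem{c_1\poi(\id_k\oplus g)\poi c_2},
\]
by an isomorphism that commutes with the maps from the hypergraph of $\sem g$.
\end{lemma}

\begin{proof}
A cospan of this form is an ma-cospan by Lemma~\ref{lem:comp}. Conversely, if
$K$ is an ma-cospan, then Theorem~\ref{thm:char} gives $K=\sem c$ for an arrow
$c$ over $\Sigma\cup\{\Box\}$. Write $c$ as in Lemma~\ref{lem:layers}. Exactly
one layer contains $\Box$, and we let $c_1$ and $c_2$ be the parts before and
after it.

For the equation, write $\sem{c_1}=(x,C_1,wp)$, $\sem{c_2}=(w'q,C_2,y)$ and
$\sem g=(a,G,b)$. Both sides are the disjoint union of $C_1$, $G$ and $C_2$
with $w$ glued to $w'$, $p$ to $a$ and $q$ to $b$, and with inputs $x$ and
outputs $y$.
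\end{proof}

It remains to express conditions (M) and (B) in terms of the context. An
example shows what happens when convexity fails.

\begin{example}
Take operations $\alpha,\beta,\gamma\colon1\to1$. The left-hand side
$\alpha\oplus\gamma$ has an injective match in
$\sem{\alpha\poi\beta\poi\gamma}$, with a complement that satisfies (B). The
match is not convex, because $\beta$ leaves it and returns. In the context,
$\beta$ runs from a target of the hole to a source of the hole, so the two
edges form a cycle.
\end{example}

\begin{lemma}\label{lem:convex}
Let $K$ be a context such that $D=K[\sem l]$ is acyclic. Then \textup{(M)} and
\textup{(B)} both hold if and only if $K$ is an ma-cospan.
\end{lemma}

\begin{proof}
The hole consumes $p$ and produces $q$. So $K$ is monogamous if and only if
$(xq,C,yp)$ is.

Assume (M) and (B), and suppose that $K$ has a cycle. Take a shortest one, so
that no edge is repeated. It contains the hole, since otherwise it would map to
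a cycle in $D$. It is not the hole alone, since $p$ and $q$ have no common node
by (B). Its other edges therefore form a path in $C$ from a node of $q$ to a
node of $p$. The image of this path in $D$ joins two nodes of $f(L)$. None of
its edges is in $f(L)$, because the gluing identifies only nodes. This
contradicts (M).

Conversely, let $K$ be an ma-cospan. Neither $p$ nor $q$ repeats a node, by
monogamy, and they have no common node, by acyclicity. This gives (B). By
Lemma~\ref{lem:ctx}, $D=\sem{c_1}\poi M\poi\sem{c_2}$ with
$M=\sem{\id_k\oplus l}$, and $f$ is the map of $L$ into $D$ through $M$. By
Lemma~\ref{lem:comp}, $f$ is injective, and a path between nodes of $f(L)$ lies
both in $M\poi\sem{c_2}$ and in $\sem{c_1}\poi M$. Its edges are thus edges of
$M$, which are those of $L$. This gives (M).
\end{proof}

We can now prove the adequacy theorem of~\cite[\S4]{II}, together with its
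coloured version.

\begin{theorem}\label{thm:main}
Let $\RS$ be any rewriting system on $\Syn$. For all $d,e\colon n\to m$,
\[
d\Rightarrow_\RS e
\quad\text{if and only if}\quad
\sem d\Rrightarrow_\RS\sem e.
\]
\end{theorem}

\begin{proof}
The cospan $\sem d$ is acyclic by Lemma~\ref{lem:comp}. So,
by~\eqref{eq:fill} and Lemma~\ref{lem:convex}, $\sem d\Rrightarrow_\RS\sem e$
holds if and only if there are a rule $\langle l,r\rangle\in\RS$ and a
monogamous acyclic context $K$ with
\[
\sem d=K[\sem l]\qquad\text{and}\qquad\sem e=K[\sem r].
\]
By Lemma~\ref{lem:ctx}, this holds if and only if there are a rule
$\langle l,r\rangle\in\RS$, an object $k$ and arrows $c_1,c_2$ with
\[
\sem d=\sem{c_1\poi(\id_k\oplus l)\poi c_2}
\qquad\text{and}\qquad
\sem e=\sem{c_1\poi(\id_k\oplus r)\poi c_2}.
\]
By Theorem~\ref{thm:char}, these equations hold if and only if they hold with
the brackets $\sem{\cdot}$ erased. That is Definition~\ref{def:syn}.
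\end{proof}

\begin{remark}
Faithfulness cannot be avoided. If $\RS$ consists of the rule
$\langle\id_0,\id_0\rangle$, then Theorem~\ref{thm:main} says exactly that
$d=e$ if and only if $\sem d=\sem e$. A proof that quotes this fact therefore
assumes a special case of the theorem.
\end{remark}

\begin{remark}\label{rem:interface}
In~\cite{II} an arrow $n+m\to C$ occurs both in the definition of boundary
complement and in the DPO diagram. We have taken the two to be the same, and
the theorem requires this. Consider the rule
$\langle\id_2,\sigma_{1,1}\rangle$ and $d=\id_2$, which rewrites only to
$\sigma_{1,1}$. The complement consists of the four nodes of $pq$, and (B)
holds with $x=p$ and $y=q$. The choice $x=y=q$ also commutes with the interface
of $D$, but using it for the interface of $E$ would give $E=\sem{\id_2}$.
\end{remark}

\section{Conclusions and Related Work}\label{sec:conclusions}

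We have obtained the soundness and completeness of convex rewriting from one
induction on the number of edges and one observation about cycles through a
hole. The statements of Theorems~\ref{thm:char} and~\ref{thm:main} are those
of~\cite{II}, and our contribution is the proof.

In~\cite{LICS,I,II}, faithfulness is deduced from the Frobenius presentation of
cospans and a property of coproducts of PROPs. Kaye~\cite{Kaye} follows the
same route. The proof in~\cite{II} then decomposes $D$ around the match,
rewrites the resulting term, and uses uniqueness of boundary complements to
recognise the outcome as $E$. Reading the term off the complement removes both
the decomposition lemma and the uniqueness argument. Kahl and Zhao~\cite{Kahl}
use a similar three-part decomposition for term graphs.

The description of free symmetric monoidal categories by graphs goes back to
Joyal and Street~\cite{JS}, and Hellstr\"om~\cite{Hellstrom} gives a
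combinatorial treatment for PROPs. Fritz and Liang~\cite{FL} and
Milosavljevi\'c, Piedeleu and Zanasi~\cite{MPZ} prove versions with commutative
comonoid or monoid structure, and~\cite{MPZ} also treats rewriting. These
direct proofs assign a value to a graph by decomposing it. They must then show
that the value is independent of the decomposition and respects both
compositions. Layers and induction on the number of boxes are standard in this
literature, and our existence argument is the usual topological sort. The
saving is in uniqueness. If two terms are peeled at the same end, one has to
move operations past each other and past the permutations between them. If they
are peeled at opposite ends, the two permutations can be cancelled
independently, and only the two displayed equations remain. We have not found
this argument elsewhere.

The hole also has precedents. Syntactic contexts are described as terms with
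one occurrence of a fresh operation in~\cite[\S2]{LICS} and~\cite[\S2.4]{I}.
The construction $K[N]$ is hyperedge replacement~\cite{Habel}. The link between
convex subgraphs and acyclic contraction is familiar from the theory of
properads, for which see Kock~\cite[\S1.6]{Kock}, and convex subexpressions are
discussed in~\cite[\S7]{Hellstrom}. Lemma~\ref{lem:convex} applies these ideas
to the pushout complement, where they account for both side conditions at once.

\end{document}
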